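# Haag duality from Pontryagin duality: local algebras of abelian gauge fields and Dirac quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Differential characters with compact support define a net of von Neumann algebras for abelian gauge fields with quantized charges. We prove that this net satisfies Haag duality for regions of arbitrary topology, in every dimension and form degree, on compact and noncompact manifolds, torsion included. We also prove a converse in four-dimensional Minkowski space. The Haag-dual extensions of the free field of $g$ photons that are generated by solid tori correspond bijectively to the closed charge groups equal to their own Dirac annihilator. The discrete groups give exactly the nets of differential characters, and their isomorphism classes form $U(g)\backslash Sp(2g,\mathbb R)/Sp(2g,\mathbb Z)$.

## 1. Introduction

Becker, Benini, Schenkel and Szabo developed differential characters with compact support [B1] in order to quantize abelian gauge fields locally [B2]. Their Pontryagin duality theorem, first proved in another model by Harvey, Lawson and Zweck [HLZ], says that the characters supported in $U$ form a complete set of classical observables for the field on $U$.

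The quantum form of completeness is *Haag duality*. It says that every operator commuting with all observables outside $U$ is an observable in $U$. This is a statement about all bounded operators, so it does not follow formally from nondegeneracy of a pairing.

**Previous results.**

* Araki proved duality for the free scalar field [Ar]. For the electromagnetic field it is known for double cones [BN], and in relative form for some related regions [Ca].
* For the algebras generated by the field strength, duality fails for a solid torus (Leyland, Roberts and Testard [LRT]).
* In one space dimension, duality for unions of intervals is understood through the theory of conformal nets [KLM, DX].
* On closed manifolds, Hilbert spaces and states for differential characters were constructed in [FMS] and [BCD].
* Casini, Huerta, Magán and Pontello [CHMP] argued, at a physical level of rigour, that duality is restored by adding Wilson and 't Hooft loops with a maximal set of charges obeying Dirac's condition. They identified the parameter $\tau$ modulo $SL_2(\mathbb Z)$.
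* Harlow, Shao, Sorce and Srivastava [HSSS] proposed Haag duality and *disjoint additivity* as the criterion for locality, with compact Maxwell theory as the motivating example. They proved both properties for lattice gauge theories. See also [HS].

I know of no earlier proof of duality for a continuum compact gauge field in regions of general topology in space dimension greater than one.

**What is new.** Theorem A gives such a proof for all higher-form Maxwell fields and for self-dual fields with even unimodular charge lattice. It also computes the commutant for every open set, however wild. Corollary 7 extends this to all causally convex regions of spatially compact spacetimes.

Theorem B proves the classification predicted in [CHMP]. It assumes neither covariance nor that the algebras are generated by exponentials of fields. Proposition C shows that Haag duality and disjoint additivity alone do not force Dirac quantization.

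Fermionic self-dual fields and generalized cohomology theories are not treated.

## 2. Setting and results

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. Manifolds are oriented and second countable. Space is a connected $n$-manifold $\Sigma$ without boundary. For open $U\subset\Sigma$ put $U'=\Sigma\setminus\overline U$.

### 2.1 Differential characters

For $O\subset U$ open, $\hat H^k(U,O)$ consists of the homomorphisms $h:Z_{k-1}(U,O)\to\mathbb T$ for which there is a form $\operatorname{curv}h$ with $h(\partial\gamma)=\int_\gamma\operatorname{curv}h$ for all smooth $k$-chains $\gamma$. Put $\hat H^k(U)=\hat H^k(U,\emptyset)$ and $\hat H^k_c(U)=\operatorname{colim}_C\hat H^k(U,U\setminus C)$, with $C$ compact.

We use the following facts from [B1, §§2–5], applied to each component of $U$. Here $k+l=n+1$.

**(D1)** There are exact sequences
$$0\to\Omega^{k-1}/\Omega^{k-1}_{\mathbb Z}\xrightarrow{\iota}\hat H^k\xrightarrow{\operatorname{char}}H^k(\,\cdot\,;\mathbb Z)\to0,\qquad 0\to H^{k-1}(\,\cdot\,;\mathbb T)\xrightarrow{\kappa}\hat H^k\xrightarrow{\operatorname{curv}}\Omega^k_{\mathbb Z}\to0,$$
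and likewise with compact supports. Moreover $\operatorname{curv}\iota a=da$, and $\operatorname{curv}h$ represents the real class of $\operatorname{char}h$.

**(D2)** Relative characters satisfy excision, so $\hat H_c^k$ is covariant for open embeddings $i$. There are a natural map $I:\hat H^k_c\to\hat H^k$, not injective in general, and a pairing $\hat H^k(U)\times\hat H^l_c(U)\to\mathbb T$. They satisfy $\langle i^*h,y\rangle=\langle h,i_*y\rangle$ and $\langle Ix,y\rangle=(-1)^{kl}\langle Iy,x\rangle$.

**(D3)** Modulo $\mathbb Z$,
$$\langle\iota a,y\rangle=\int a\wedge\operatorname{curv}y,\qquad\langle h,\iota a\rangle=(-1)^k\int\operatorname{curv}h\wedge a,\qquad\langle h,\kappa u\rangle=(-1)^k(\operatorname{char}h\smile u)[U].$$

**(D4)** Let $U$ be the interior of a compact manifold with boundary. The cup product identifies $H^{l-1}_c(U;\mathbb T)$ with the character group of $H^k(U;\mathbb Z)$. It pairs $H^{k-1}(U;\mathbb Z)$ and $H^l_c(U;\mathbb Z)$ perfectly modulo torsion.

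### 2.2 Gauge theories

Fix degrees $k_1,\dots,k_r\in\{1,\dots,n\}$ and a matrix $b\in GL_r(\mathbb Z)$ with $b_{ij}=0$ unless $k_i+k_j=n+1$. Put
$$G=\bigoplus_i\hat H_c^{k_i}(\Sigma),\qquad\sigma(x,y)=\sum_{i,j}b_{ij}\langle Ix_i,y_j\rangle .$$
We assume that $\sigma$ is alternating. The two main cases are these.

* *Maxwell theory of degree $k$* [B2, FMS]. The degrees are $(k,n+1-k)$, and $\sigma(x,y)=\langle Ix_2,y_1\rangle-\langle Iy_2,x_1\rangle$.
* *Bosonic self-dual fields.* Here $n=4s+1$, all $k_i=2s+1$, and $b$ is the Gram matrix of an even unimodular lattice.

Let $G(U)\subset G$ be the image of $\bigoplus_i\hat H_c^{k_i}(U)$. Since $H^k_c(U;\mathbb Z)\cong H_{n-k}(U;\mathbb Z)$, it contains smeared Wilson and 't Hooft observables for all integral homology classes of the relevant degrees in $U$. Write $\Omega_c(U)=\bigoplus_i\Omega_c^{k_i-1}(U)$.

### 2.3 Representations

A *phase group* is a product $\mathcal P=\mathfrak h\times A$ of the following kind.

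* $\mathfrak h$ is a separable complex Hilbert space, with its Weyl operators on Fock space.
* $A$ is a compactly generated abelian Lie group, the group of zero modes. It carries a continuous alternating pairing that identifies it with its Pontryagin dual. It also carries an irreducible, strongly continuous projective unitary representation with that commutator.

Tensoring gives strongly continuous unitaries $W(p)$, $p\in\mathcal P$, on a Hilbert space $\mathcal H$, with
$$W(p)W(q)\in U(1)\,W(p+q),\qquad W(p)W(q)=e(\sigma(p,q))\,W(q)W(p).$$
On $\mathfrak h$, the pairing $\sigma$ is the reduction mod $\mathbb Z$ of a fixed multiple of $\operatorname{Im}\langle\cdot,\cdot\rangle$. We denote this real form by $\sigma$ too.

**Definition.** A *Gaussian representation* of $G$ is a homomorphism $j:G\to\mathcal P$ that preserves $\sigma$ and satisfies:

* **(R1)** For each compact $C$, the map $a\mapsto j(\iota a)$ is continuous for the Sobolev $H^{1/2}$ norm on forms supported in $C$.
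* **(R2)** Either $j$ has dense range, or $H_*(\Sigma;\mathbb Z)$ is finitely generated.

Its local algebras are $\mathcal A(U)=W(jG(U))''$. If $j$ has dense range, then $\mathcal A(\Sigma)=B(\mathcal H)$.

**Example 1 (Minkowski vacuum).** Take Maxwell theory on $\mathbb R^n$, $n\ge2$. Let $A=0$, let $\mathfrak h$ be the usual one-particle space of pairs of closed forms with $\|\Delta^{-1/4}F\|_{L^2}<\infty$, and let $j=\operatorname{curv}$.

Here $Ix=\iota(d^*\Delta^{-1}\operatorname{curv}x)$. In degree $k\ge2$ this holds because $H^{k-1}(\mathbb R^n;\mathbb T)=0$, and in degree 1 because $H^1_c(\mathbb R^n;\mathbb Z)=0$. By (D3), $\sigma$ is therefore the usual symplectic form mod $\mathbb Z$. The range of $j$ is dense, and (R1) follows from $\|\Delta^{-1/4}da\|_{L^2}\le\|a\|_{H^{1/2}}$.

**Example 2 (closed $\Sigma$).** Hodge theory gives a $\sigma$-orthogonal splitting $G=\iota(\text{coexact forms})\oplus A$, where $A$ consists of the characters with harmonic curvature. By (D1), (D3) and (D4), $A$ is a self-dual Lie group. Give it its Heisenberg representation [FMS, Appendix A].

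Let $\mathfrak h$ be the $H^{1/2}$ completion of the coexact forms, with any $\sigma$-compatible complex structure inducing an equivalent norm. Then $j$ has dense range. For Maxwell theory with the positive energy complex structure, $\mathcal H$ is the Hilbert space of [FMS].

### 2.4 The theorems

Call an open set $U$ *regular* if $\overline U$ is compact and some compactly supported smooth vector field has a flow with $\varphi_t(\overline U)\subset U$ for all small $t>0$. Every relatively compact domain with smooth boundary is regular, whatever its topology.

**Theorem A.** *In every Gaussian representation the following hold.*

1. *For every open $U\subset\Sigma$,*
$$\mathcal A(U)'\cap\mathcal A(\Sigma)=\bigcap_{C\subset U\text{ compact}}\mathcal A(\Sigma\setminus C).$$
2. *For regular $U$ we have $\mathcal A(U)'\cap\mathcal A(\Sigma)=\mathcal A(U')$. In particular $\mathcal A(U)'=\mathcal A(U')$ if $j$ has dense range, as in Examples 1 and 2.*
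3. *For disjoint open sets $U$ and $V$ we have $\mathcal A(U\cup V)=\mathcal A(U)\vee\mathcal A(V)$.*

For the converse we start from $g$ free photons in $3+1$ dimensions, with no charge quantization imposed. Their magnetic and electric fields at time zero form a closed 2-form $F$ on $\mathbb R^3$ with values in a symplectic vector space $(Q,\omega)$ of dimension $2g$. Maxwell's equations read $\partial_tF=J_Q\operatorname{curl}F$, where $J_Q$ is a compatible complex structure on $Q$. The unitary group $U(g)$ of $(Q,J_Q)$ acts by *duality rotations*.

We work in the vacuum Fock space, where $\sigma(da,F)=\int\omega(a\wedge F)$. The field strength algebras are
$$\mathcal F(U)=\{W(da):a\in\Omega^1_c(U;Q)\}''.$$

A *region* is the interior of a closed subset of $\mathbb R^3$ that is a 3-dimensional submanifold with compact smooth boundary. If $U$ is a region then so is $U'$, and one of the two is bounded. A *tube* is a region whose closure is a solid torus, possibly knotted.

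A *completion* assigns a von Neumann algebra $\mathcal B(U)$ on Fock space to each region, so that:

* **(B1)** $\mathcal F(U)\subset\mathcal B(U)$.
* **(B2)** $\mathcal B(U)'=\mathcal B(U')$.
* **(B3)** $\mathcal B(U)$ is generated by the algebras $\mathcal B(T)$ of tubes with $\overline T\subset U$.

Axiom (B3) says that the theory is generated by point and line operators.

For a closed subgroup $\Lambda\subset Q$, put $\Lambda^\perp=\{q:\omega(q,\Lambda)\subset\mathbb Z\}$ and
$$\mathcal B_\Lambda(U)=\{W(F):F\in\Omega^2_c(U;Q),\ dF=0,\ [F]\in H^2_c(U;\mathbb Z)\otimes\Lambda\}''.$$

**Theorem B.**

1. *The map $\Lambda\mapsto\mathcal B_\Lambda$ is a bijection from the closed subgroups with $\Lambda=\Lambda^\perp$ onto the completions.*
2. *A unitary commuting with the Poincaré group carries $\mathcal B_{\Lambda_1}(U)$ onto $\mathcal B_{\Lambda_2}(U)$ for all $U$ if and only if it is, up to a phase, a duality rotation $u$ with $u\Lambda_1=\Lambda_2$.*

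A group with $\Lambda=\Lambda^\perp$ is isomorphic to $\mathbb R^a\times\mathbb Z^{2g-2a}$, corresponding to the gauge group $\mathbb R^a\times U(1)^{g-a}$. When $a=0$ it is a lattice with a symplectic basis. By (D1), $\mathcal B_\Lambda$ is then the net of $\hat H^2_c\otimes\Lambda$. The isomorphism classes of these nets therefore form $U(g)\backslash Sp(2g,\mathbb R)/Sp(2g,\mathbb Z)$. For $g=1$ this is the upper half-plane modulo $SL_2(\mathbb Z)$.

## 3. Weyl algebras of closed subgroups

For a closed real subspace $K\subset\mathfrak h$, let $K'$ be its symplectic complement. Then $K''=K$, and Araki's theorem [Ar] states that $W(K)'=W(K')''$ on Fock space. Charge quantization forces us to consider subgroups that are not subspaces.

For $S\subset\mathcal P$ put $S^\perp=\{p:\sigma(p,S)=0\text{ in }\mathbb T\}$. Call a closed subgroup $S$ *tame* if
$$K\subset S\subset L\times A$$
for some closed real subspaces $K\subset L$ of $\mathfrak h$ with $\dim L/K<\infty$. In that case $L'\subset S^\perp\subset K'\times A$, so $S^\perp$ is tame. The closure of the sum of two tame subgroups is also tame.

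The next lemma combines Araki's theorem with a Fourier argument of the kind used in Takesaki's duality theory [Ta].

**Lemma 1.** *If $S$ is tame, then $S^{\perp\perp}=S$ and $W(S)'=W(S^\perp)''$. Consequently $W(p)\in W(S)''$ only if $p\in S$, and for tame $S_1,S_2$,*
$$W(S_1)'\cap W(S_2)''=W(S_1^\perp\cap S_2)''.\tag{1}$$

*Proof.* The pairing $\sigma$ puts the Lie groups $(L/K)\times A$ and $(K'/L')\times A$ in Pontryagin duality, and $E=S/K$ is a closed subgroup of the first. This gives $S^{\perp\perp}=S$. It also gives a surjection $\rho:K'\times A\to\hat E$ with kernel $S^\perp$. Near $0$, the map $\rho$ has a continuous section $s$ with $s(0)=0$.

By Araki's theorem and irreducibility on $A$,
$$\mathcal M:=W(K)'=W(K'\times A)''.$$
The group $E$ acts on $\mathcal M$ by $\alpha_q=\operatorname{Ad}W(q)$, with fixed point algebra $W(S)'$.

Represent $\mathcal M$ normally on $L^2(E;\mathcal H)$, letting $x$ act by the function $q\mapsto\alpha_q(x)$. After Fourier transformation this is a normal representation $\pi$ on $L^2(\hat E;\mathcal H)$ with
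$$(\pi(W(y))\xi)(t)=W(y)\,\xi(t-\rho y),\qquad\pi(x)=1\otimes x\quad\text{for }x\in W(S)'.$$

Let $f\in L^2(\hat E)$ be a unit vector supported in the domain of $s$. Define an isometry $V_f:\mathcal H\to L^2(\hat E;\mathcal H)$ by $(V_f\xi)(t)=f(t)W(s(t))\xi$. For $y\in K'\times A$,
$$V_f^*\pi(W(y))V_f=\int\overline{f(t)}\,f(t-\rho y)\;W(s(t))^*\,W(y)\,W(s(t-\rho y))\,dt.$$
The element $-s(t)+y+s(t-\rho y)$ lies in $\ker\rho=S^\perp$, so this operator lies in $W(S^\perp)''$. By normality, $V_f^*\pi(\mathcal M)V_f\subset W(S^\perp)''$.

For $x\in W(S)'$ we have
$$V_f^*\pi(x)V_f=\int|f(t)|^2\,W(s(t))^*\,x\,W(s(t))\,dt.$$
This tends weakly to $x$ as the support of $f$ shrinks to $0$. Hence $W(S)'\subset W(S^\perp)''$. The reverse inclusion is clear.

If $W(p)\in W(S)''$, then $W(p)$ commutes with $W(S^\perp)$, so $p\in S^{\perp\perp}=S$. Finally, the left side of (1) equals $W(\overline{S_1+S_2^\perp})'$, and the annihilator of $S_1+S_2^\perp$ is $S_1^\perp\cap S_2$. ∎

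For Theorem B we must control *all* intermediate algebras. For crossed products, the intermediate algebras invariant under the dual action are classified in [Ta]. In our situation invariance is automatic. We give a direct proof using Arveson's spectra [Av].

**Lemma 2.** *Let $A=0$. Let $K\subset L$ be closed real subspaces with $\dim L/K<\infty$ and $L\cap K'=0$. Every von Neumann algebra $\mathcal N$ with $W(K)''\subset\mathcal N\subset W(L)''$ equals $W(S)''$ for a unique closed subgroup $S$ with $K\subset S\subset L$.*

*Proof.* Uniqueness follows from Lemma 1. We have $\mathcal N'\subset W(K')''$, so the centre of $\mathcal N$ lies in $W(L\cap K')''=\mathbb C$. Thus $\mathcal N$ is a factor.

The automorphism $\operatorname{Ad}W(p)$ is inner on $\mathcal N$ for $p\in K$, and trivial on $\mathcal N$ for $p\in L'$. The subspace $K+L'$ is dense, because $(K+L')'=K'\cap L=0$. So every $\operatorname{Ad}W(p)$, $p\in\mathfrak h$, preserves $\mathcal N$ and hence $\mathcal N'$.

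The finite-dimensional spaces $X=K'/L'$ and $Y=L/K$ are dual under $\sigma$. Conjugation by Weyl operators defines an action $\alpha$ of $X$ on $W(L)''$ and an action $\beta$ of $Y$ on $W(K')''$. For a Schwartz function $f$ on $X$, put
$$\alpha_f=\int f(p)\,\alpha_p\,dp,\qquad\hat f(l)=\int f(p)\,e(\sigma(p,l))\,dp\quad(l\in Y).$$
Let $\operatorname{Sp}\mathcal N$ be the set of $l\in Y$ such that $\alpha_f|_{\mathcal N}\ne0$ whenever $\hat f\in C_c^\infty(Y)$ and $\hat f(l)\neq0$. Define $\operatorname{Sp}\mathcal N'\subset X$ in the same way, using $\beta$.

*Claim: $\sigma(k_0,l_0)\in\mathbb Z$ for all $l_0\in\operatorname{Sp}\mathcal N$ and $k_0\in\operatorname{Sp}\mathcal N'$.*

Suppose not. Choose $f_1$ on $X$ and $f_2$ on $Y$ whose Fourier transforms are smooth, compactly supported, and nonzero at $l_0$ and $k_0$ respectively. Take the supports so small that $e(\sigma(k,l))\ne1$ on their product. There is then a Schwartz function $c$ on $X\times Y$ with
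$$\big(1-e(\sigma(k,l))\big)\,\hat c(l,k)=\hat f_1(l)\hat f_2(k).$$
For $x\in W(L)''$ and $y\in W(K')''$ we have
$$\iint c(p,q)\,[\alpha_p(x),\beta_q(y)]\,dp\,dq=\alpha_{f_1}(x)\,\beta_{f_2}(y).$$
Indeed, for Weyl operators $x$ and $y$ this is the defining equation of $c$, and both sides are normal in each variable.

For $x\in\mathcal N$ and $y\in\mathcal N'$ the left side vanishes. A product of nonzero elements of a factor and of its commutant is nonzero. So $\alpha_{f_1}|_{\mathcal N}=0$ or $\beta_{f_2}|_{\mathcal N'}=0$. This contradiction proves the claim.

Let $S_1\subset L$ and $S_2\subset K'$ be the preimages of the closed subgroups generated by the two spectra. By the claim, $S_1\subset S_2^\perp$.

For $x\in\mathcal N$, each matrix coefficient of $p\mapsto\alpha_p(x)$ is a bounded continuous function with spectrum in $S_1/K$. Closed subgroups are sets of spectral synthesis [Ru, §7.5], so such a function is invariant under the annihilator of $S_1/K$. Thus $x$ commutes with $W(S_1^\perp)$, and Lemma 1 gives $\mathcal N\subset W(S_1)''$. In the same way $\mathcal N'\subset W(S_2)''$. Therefore
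$$\mathcal N\supset W(S_2)'\supset W(S_1)''\supset\mathcal N.\qquad∎$$

## 4. Proof of Theorem A

Let $S(U)$ be the closure of $jG(U)$ in $\mathcal P$, so that $\mathcal A(U)=W(S(U))''$.

If $U\cap V=\emptyset$ and $x\in G(U)$, then $Ix$ vanishes on $V$. By (D2),
$$S(V)\subset S(U)^\perp.\tag{2}$$
The main task is a converse to (2) for the closures, whose elements need not be smooth. For smooth characters on manifolds with boundary, compare [HL].

**Lemma 3.** *If $H_*(U;\mathbb Z)$ is finitely generated, then $S(U)$ is tame. In particular $S(U)$ is tame for regular $U$. The group $S(\Sigma)$ is always tame.*

*Proof.* By (R1), $t\mapsto j\iota(ta)$ is a continuous one-parameter subgroup. So $j\iota(a)=(\lambda_1a,\exp\lambda_2a)$ for linear maps $\lambda_1:\Omega_c(U)\to\mathfrak h$ and $\lambda_2:\Omega_c(U)\to\operatorname{Lie}A$.

Put $K=\overline{\lambda_1(\ker\lambda_2)}\subset S(U)$. The kernel of $\lambda_2$ has finite codimension. By (D1) and Poincaré duality, $G(U)/\iota\Omega_c(U)$ is finitely generated. Hence the projection of $jG(U)$ to $\mathfrak h$ lies in the sum of $K$ and a finite-dimensional space, and $S(U)$ is tame.

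If $U$ is regular, then $\varphi_t:U\to U$ is homotopic to the identity and factors through a compact submanifold with boundary. So $H_*(U;\mathbb Z)$ is finitely generated. The last assertion follows from (R2). ∎

**Lemma 4.** *Let $C\subset\Sigma$ be compact and $x\in\hat H^k_c(\Sigma)$. If $Ix$ vanishes on a neighbourhood $V$ of $C$, then $x$ comes from $\hat H^k_c(\Sigma\setminus C)$.*

*Proof.* We may take $V$ open and relatively compact. Represent $x$ on $Z_{k-1}(\Sigma,\Sigma\setminus C_0)$, with $C_0\supset V$ compact. The set $O=(\Sigma\setminus C_0)\sqcup V$ is a disjoint union of open sets. So the kernel of
$$Z_{k-1}(\Sigma,\Sigma\setminus C_0)\to Z_{k-1}(\Sigma,O)$$
is $Z_{k-1}(V)$, on which $x$ vanishes.

Thus $x$ descends to the image of this map. Since $\mathbb T$ is divisible, it extends to $Z_{k-1}(\Sigma,O)$. All boundaries lie in the image, so the extension belongs to $\hat H^k(\Sigma,O)$. Finally, $\Sigma\setminus O=C_0\setminus V$ is a compact subset of $\Sigma\setminus C$, and excision applies. ∎

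On any manifold there are properly supported operators $P$ and $R$ on forms, with $P$ pseudodifferential of order $-1$ and $R$ smoothing, such that
$$F=dPF+RF\quad\text{for closed }F.\tag{3}$$
To see this, take a properly supported parametrix $E$ of a Hodge Laplacian and put $P=d^*E$. Since $d$ commutes with the Laplacian, $dE-Ed$ is smoothing, and (3) follows.

The next lemma is a stable form of Pontryagin duality: a character that pairs almost trivially with $\hat H_c(U)$ has a small potential.

**Lemma 5.** *Let $h_m\in\hat H^k(U)$. Suppose that $\operatorname{curv}h_m\to0$ in $H^{-1/2}_{\rm loc}$ and that $\langle h_m,y\rangle\to0$ for every $y\in\hat H^l_c(U)$. Let $C\subset U$ be compact.*

*Then there are smooth forms $a_m$, supported in a fixed compact subset of $U$, such that $a_m\to0$ in $H^{1/2}$ and $h_m-\iota a_m$ vanishes near $C$ for all large $m$.*

*Proof.* Choose an open $V\supset C$ with smooth boundary and compact closure in $U$.

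*Curvature.* Take $\chi\in C_c^\infty(U)$ equal to 1 on $V$. The forms $\chi P\operatorname{curv}h_m$ tend to 0 in $H^{1/2}$. Subtract their images under $\iota$ from $h_m$. This preserves the hypotheses, by (D3). By (3), we may now assume that $\operatorname{curv}h_m\to0$ in $C^\infty(V)$.

*Characteristic class.* Put $c_m=\operatorname{char}(h_m|_V)$. Pairing with flat classes and using (D3) and (D4), we get $\psi(c_m)\to0$ for every character $\psi$ of the discrete group $H^k(V;\mathbb Z)$. By dominated convergence on the compact dual group, $\int e(\psi(c_m))\,d\psi\to1$. This integral is 0 unless $c_m=0$. So $c_m=0$ for large $m$.

*Holonomy.* For these $m$ the form $\operatorname{curv}h_m|_V$ is exact. By de Rham's theorem, the exact forms are closed in the Fréchet space $\Omega^k(V)$. The open mapping theorem therefore gives primitives $w_m\to0$ in $C^\infty(V)$. By (D1),
$$h_m|_V=\iota\Big(w_m+\sum_\nu t_{m\nu}\theta_\nu\Big),\qquad t_{m\nu}\in[-\tfrac12,\tfrac12],$$
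where the closed forms $\theta_\nu$ represent a basis of $H^{k-1}(V;\mathbb Z)$ modulo torsion.

By (D1) and (D4), choose $y_\nu\in\hat H^l_c(V)$ whose curvatures represent the dual basis. Then, in $\mathbb T$,
$$t_{m\nu}=\langle h_m,y_\nu\rangle-\int w_m\wedge\operatorname{curv}y_\nu\longrightarrow0.$$
Hence $t_{m\nu}\to0$ in $\mathbb R$. So $h_m|_V$ has a potential tending to 0 in $C^\infty(V)$. Multiply it by a fixed function in $C_c^\infty(V)$ that equals 1 near $C$. ∎

**Proposition 6.** *Let $U$ be open and $z\in S(\Sigma)\cap S(U)^\perp$. Then $z\in S(\Sigma\setminus C)$ for every compact $C\subset U$. If $U$ is regular, then $z\in S(U')$.*

*Proof. Step 1: the curvature of $z$.* Fix a compact set, and give the forms $a$ supported in it the $H^{1/2}$ norm. For $p\in\mathcal P$, the character $a\mapsto\sigma(p,j\iota a)$ is continuous by (R1). It is therefore the reduction mod $\mathbb Z$ of a unique bounded linear functional $\ell_p$, which is additive in $p$.

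We show that $p_m\to0$ implies $\|\ell_{p_m}\|\to0$. Otherwise, along a subsequence, there are bounded $a_m$ with $\ell_{p_m}(a_m)=\frac12$. Choose integers $N_m\to\infty$ so slowly that $N_mp_m\to0$. Then $\sigma(N_mp_m,j\iota(a_m/N_m))=\frac12$, which contradicts the joint continuity of $\sigma$.

By (D3),
$$\ell_{jx}(a)=\sum_{i,i'}(-1)^{k_i}b_{ii'}\int\operatorname{curv}x_i\wedge a_{i'}.$$
The matrix $b$ is invertible. So whenever $jx_m\to z$, the curvatures $\operatorname{curv}x_m$ converge in $H^{-1/2}_{\rm loc}(\Sigma)$ to a limit $F_z$ that depends only on $z$. Since $z\in S(U)^\perp$, we have $F_z|_U=0$.

*Step 2: removing a compact set.* Choose $x_m\in G$ with $jx_m\to z$. Fix $i$ and $y\in\hat H_c^{n+1-k_i}(U)$. Because $b^{-1}$ is an *integer* matrix, the tuple $\tilde y=((b^{-1})_{i'i}\,y)_{i'}$ defines an element of $G(U)$. Then
$$\langle Ix_{m,i}|_U,\,y\rangle=\sigma(x_m,\tilde y)\longrightarrow\sigma(z,j\tilde y)=0.$$
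By this and Step 1, Lemma 5 applies to every component of $Ix_m|_U$. Let $a_m$ be the resulting forms. Lemma 4 gives $x_m-\iota a_m\in G(\Sigma\setminus C)$ for large $m$. By (R1), $j(x_m-\iota a_m)\to z$. Hence $z\in S(\Sigma\setminus C)$.

*Step 3: reaching the boundary.* Let $U$ be regular, with vector field $v$ and flow $\varphi_t$. The flow plays the role of the dilations in the classical proofs for free fields. Put $\eta_t=\int_0^t\varphi_s^*\,i_v\,ds$, so that $\varphi_t^*-1=d\eta_t+\eta_td$ on forms.

Represent $x\in G$ relative to the complement of a compact set containing $\operatorname{supp}v$. Evaluating $x$ on the boundary of the prism swept out by a relative cycle gives
$$\varphi_t^*x-x=\iota(\eta_t\operatorname{curv}x).$$
Now insert (3), and note that $\iota$ kills differentials of compactly supported forms. We get
$$\varphi_t^*x-x=\iota(D_t\operatorname{curv}x),\qquad D_t=(\varphi_t^*-1)P+\eta_tR.$$
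The operator $D_t$ maps $H^{-1/2}_{\rm loc}$ continuously into the $H^{1/2}$ forms supported in $\operatorname{supp}v$. Pullback by the flow is strongly continuous on Sobolev spaces, so $D_tF\to0$ as $t\to0$ for each fixed $F$.

By (R1), $j\iota$ extends continuously to $H^{1/2}$ forms supported in $\operatorname{supp}v$. Put $z_t=z+j\iota(D_tF_z)$. Then $z_t\to z$ as $t\to0$.

Fix a small $t>0$. By Step 2 with $C=\varphi_t(\overline U)$, there are $x_m\in G(\Sigma\setminus\varphi_t\overline U)$ with $jx_m\to z$. Then $\varphi_t^*x_m\in G(U')$ and $j\varphi_t^*x_m\to z_t$. So $z_t\in S(U')$. Letting $t\to0$ gives $z\in S(U')$. ∎

**Proof of Theorem A.** For regular $U$, Proposition 6 and (2) give
$$S(U)^\perp\cap S(\Sigma)=S(U').\tag{4}$$
Lemma 3 and (1) now give part 2.

For part 1, let $C\subset U$ be compact, and choose a regular $V$ with $C\subset V\subset U$. Then
$$\mathcal A(U)'\cap\mathcal A(\Sigma)\subset\mathcal A(V)'\cap\mathcal A(\Sigma)=\mathcal A(V')\subset\mathcal A(\Sigma\setminus C).$$
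Conversely, each $x\in G(U)$ lies in $G(V)$ for some $V$ with compact closure in $U$. By (2), $W(jx)$ commutes with $\mathcal A(\Sigma\setminus\overline V)$, and hence with the intersection in part 1.

Part 3 holds because $\hat H_c^k(U\sqcup V)=\hat H^k_c(U)\oplus\hat H^k_c(V)$. ∎

## 5. Regions of spacetime

Let $M$ be a connected globally hyperbolic spacetime with a compact Cauchy surface $\Sigma$. All Cauchy surfaces below are smooth and spacelike. The solution group of Maxwell theory of degree $k$ is
$$\{(h,\tilde h)\in\hat H^k(M)\times\hat H^{n+1-k}(M):\operatorname{curv}h=*\operatorname{curv}\tilde h\}.$$
Restriction identifies it with the group $G$ of any Cauchy surface, and $\sigma$ does not depend on the surface [B2, §2.2]. Injectivity of restriction uses only uniqueness for Maxwell's equations and homotopy invariance of $H^*(\,\cdot\,;\mathbb T)$. It therefore also holds on globally hyperbolic open subsets of $M$.

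Write $J(C)$ for the union of the causal future and past of $C$. For open $O\subset M$, let $G(O)$ consist of the solutions that vanish on $M\setminus J(C)$ for some compact $C\subset O$. Given a Gaussian representation on $\Sigma$, put $\mathcal A(O)=W(jG(O))''$.

**Corollary 7.** *For every causally convex open set $O\subset M$,*
$$\mathcal A(O)'\cap\mathcal A(M)=\bigcap_{C\subset O\text{ compact}}\mathcal A(M\setminus J(C)).$$

*Proof.* We first check that (R1) holds on every other Cauchy surface $\Sigma_1$. Let $a_m\to0$ in $H^{1/2}(\Sigma_1)$, and let $x_m$ be the solution with data $\iota a_m$.

Its field strength solves the wave equation, with Cauchy data tending to 0 in $H^{-1/2}\oplus H^{-3/2}$. Evolution between Cauchy surfaces is bounded in these norms [BT]. Since $\operatorname{char}x_m=0$, Hodge theory gives $x_m|_\Sigma=\iota(w_m+u_m)$, where $w_m$ is coexact and tends to 0 in $H^{1/2}$, and $u_m$ is harmonic.

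Computing on $\Sigma_1$ shows that $\sigma(x_m,y)\to0$ for all $y$. As in Lemma 5, it follows that $u_m\to0$ modulo forms with integral periods. Hence $jx_m\to0$.

Next let $N$ be a Cauchy surface of $O$. It is acausal in $M$. Exhaust it by compact submanifolds with boundary $N_m\subset\operatorname{int}N_{m+1}$. By [BS, Theorem 1.1], a compact acausal spacelike hypersurface with boundary extends to a Cauchy surface. So $N_m$ lies in a Cauchy surface $\Sigma_m$ of $M$.

For compact $C\subset O$, the set $C_0=J(C)\cap N$ is compact. Every inextendible causal curve through $C$ meets $N$, so $J(C)\subset J(C_0)$. If $C_0\subset\Sigma_m$, then $\Sigma_m\setminus C_0$ is a Cauchy surface of $M\setminus J(C_0)$, so a solution vanishes on one of these sets exactly when it vanishes on the other. Together with Lemma 4, this gives
$$G(O)=\bigcup_mG(\operatorname{int}N_m),$$
where $G(\operatorname{int}N_m)$ is formed on $\Sigma_m$. The same argument gives $G(M\setminus J(N_m))=G(\Sigma_m\setminus N_m)$.

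Apply Theorem A(2) on each $\Sigma_m$ and intersect over $m$. The sets $J(N_m)$ are cofinal among the $J(C)$, so the formula follows. ∎

## 6. Proof of Theorem B

### 6.1 Reduction to homology

Let $U\subset\mathbb R^3$ be a region. Let $K(U)$ be the closure in $\mathfrak h$ of $d\Omega^1_c(U;Q)$, and let $L(U)$ be the closure of the closed forms in $\Omega^2_c(U;Q)$. Thus $\mathcal F(U)=W(K(U))''$.

Identify $H^2_c(U;Q)$ with $H_1(U;Q)$. By Alexander duality, $H_1(U;\mathbb Z)$ and $H_1(U';\mathbb Z)$ are free of finite rank, and the linking number pairs them perfectly. By Gauss's linking formula, $\sigma$ pairs closed forms supported in $U$ and in $U'$ by $\operatorname{lk}\otimes\omega$ on their classes, up to a fixed sign. In particular $\sigma(K(U),L(U'))=0$. Nondegeneracy of the linking pairing then shows that the natural surjection
$$H_1(U;Q)\to L(U)/K(U)$$
is an isomorphism. We claim that
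$$L(U)'=K(U'),\qquad L(U)\cap K(U)'=0.\tag{5}$$

Let $\Lambda_0\subset Q$ be the lattice spanned by a symplectic basis. As in Example 1, the curvature map is a Gaussian representation of $\hat H^2_c\otimes\Lambda_0$ with dense range. Its group $S(U)$ is the preimage in $L(U)$ of the full lattice $H_1(U;\mathbb Z)\otimes\Lambda_0$.

By (4), $S(U)^\perp=S(U')$ when $U$ is bounded. By Lemma 1 the same holds when $U'$ is bounded. Since $S(U)$ spans $L(U)$, the space $L(U)'$ is the largest real subspace of $S(U)^\perp=S(U')$. That subspace is $K(U')$, which proves the first equation.

It follows that $L(U)\cap K(U)'=L(U)\cap L(U')$. An element of this space is an $H^{-1/2}$ distribution supported on the smooth surface $\partial U$. After localizing and flattening the surface, its Fourier transform is polynomial in the normal frequency $\xi$. Since $\int(1+\xi^2)^{-1/2}d\xi=\infty$, it vanishes. This proves (5).

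Lemmas 1 and 2 now give the following dictionary.

> The von Neumann algebras between $\mathcal F(U)$ and $\mathcal F(U')'=W(L(U))''$ correspond bijectively to the closed subgroups of $H_1(U;Q)$. Joins correspond to closures of sums. Commutants correspond to annihilators in $H_1(U';Q)$ under $\operatorname{lk}\otimes\omega$ mod $\mathbb Z$.

The algebra $\mathcal B_\Lambda(U)$ corresponds to $H_1(U;\mathbb Z)\otimes\Lambda$. Using dual bases, we see that
$$\big(H_1(U;\mathbb Z)\otimes\Lambda\big)^\perp=H_1(U';\mathbb Z)\otimes\Lambda^\perp.\tag{6}$$
So $\mathcal B_\Lambda$ satisfies (B2) if $\Lambda=\Lambda^\perp$. It satisfies (B3) because tubes cover $U$ and embedded circles generate $H_1(U;\mathbb Z)$. Its value on a single tube determines $\Lambda$.

### 6.2 Every completion arises in this way

Let $\mathcal B$ be a completion. By (B1) and (B2), $\mathcal F(U)\subset\mathcal B(U)\subset\mathcal F(U')'$. So $\mathcal B(U)$ corresponds to a closed subgroup $\Gamma(U)\subset H_1(U;Q)$, and
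$$\Gamma(U')=\Gamma(U)^\perp,\qquad\Gamma(U)=\overline{\sum_{\overline T\subset U}\operatorname{im}\Gamma(T)}.\tag{7}$$
By (B3), $\mathcal B$ preserves inclusions. For a tube $T$, write $\Gamma(T)=[\text{core}]\otimes\Lambda_T$. At this stage $\Lambda_T\subset Q$ could depend on the thickness, position and knot type of $T$.

*Step 1: thickness.* Fix an embedding $S^1\times\mathbb R^2\to\mathbb R^3$. Let $T_t$ be the image of $S^1\times\{|w|<t\}$, and put $\Lambda_t=\Lambda_{T_t}$. Every tube belongs to such a family.

The groups $\Lambda_t$ increase with $t$. A compact subset of $T_t$ lies in some $T_s$ with $s<t$. A compact subset of $T_t'$ lies in some $T_s'$ with $s>t$. Also $\Gamma(T_s')=[\text{meridian}]\otimes\Lambda_s^\perp$. Applying (7) to $T_t$ and to $T_t'$, we get
$$\overline{\bigcup_{s<t}\Lambda_s}=\Lambda_t=\bigcap_{s>t}\Lambda_s.\tag{8}$$

The dimensions of the identity component and of the span of $\Lambda_t$ are monotone in $t$. So both subspaces are constant on each of finitely many open intervals, which cover all but finitely many $t$. For $s<t$ in one such interval, $\Lambda_s$ has finite index in $\Lambda_t$, so only finitely many groups lie between them. By (8) the family is locally constant, hence constant, on that interval. Applying (8) at the remaining points shows that $\Lambda_t$ is independent of $t$.

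*Step 2: position.* Shrinking a tube towards its core, we deduce:

$(*)$ If the core of $T_1$ lies in $T_2$ and generates $H_1(T_2;\mathbb Z)$, then $\Lambda_{T_1}\subset\Lambda_{T_2}$.

In a smooth isotopy of knots, nearby knots lie in each other's tubular neighbourhoods of a fixed small radius and generate their homology. So $(*)$ shows that $\Lambda_T$ depends only on the knot type of the core. Let $\Lambda$ be its value on the unknot.

*Step 3: knots.* Every knot type can be obtained by tying a small knot in the core of an unknotted tube. By $(*)$, $\Lambda_T\subset\Lambda$ for every tube. By (7),
$$\Gamma(U)\subset H_1(U;\mathbb Z)\otimes\Lambda\quad\text{for every region }U.\tag{9}$$

*Step 4: duality.* Let $T$ be unknotted. Its exterior contains an unknotted tube whose core is a meridian, so (9) is an equality for $U=T'$. But $\Gamma(T')=[\text{meridian}]\otimes\Lambda^\perp$. Hence $\Lambda=\Lambda^\perp$.

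For a general region $U$, apply (9) to $U'$ and take annihilators using (6) and (7). This gives $\Gamma(U)\supset H_1(U;\mathbb Z)\otimes\Lambda$. So $\mathcal B=\mathcal B_\Lambda$, which proves part 1.

### 6.3 Isomorphisms

The second quantization of a duality rotation $u$ commutes with the Poincaré group and carries $\mathcal B_\Lambda$ to $\mathcal B_{u\Lambda}$. Here and in Theorem B the Poincaré group means its identity component.

Conversely, let $V$ be a unitary as in part 2. After changing its phase, it fixes the vacuum $\Omega$. It preserves $\mathfrak h$, which is the kernel of the mass operator on $\Omega^\perp$. Put $V_1=V|_{\mathfrak h}$. For every ball $B$ we have $H_1(B)=0$, so $V\mathcal F(B)V^*=\mathcal F(B)$.

*The unitary $V$ is the second quantization of $V_1$.* Let $\phi(h)$ be the generator of $W(th)$, with the inner product normalized so that $\phi(h)\Omega=h$. Take $h\in K(B)$. The self-adjoint operator $\Phi=V\phi(h)V^*$ is affiliated with $\mathcal F(B)$, and $\Phi\Omega=V_1h$.

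For $h'\in K(B)'$ we have $\langle\Phi\Omega,W(th')\Omega\rangle=\langle W(-th')\Omega,\Phi\Omega\rangle$. Differentiating at $t=0$ shows that $\langle V_1h,h'\rangle$ is real. So $V_1h\in K(B)$. It follows that $\Phi$ and $\phi(V_1h)$ agree on the vectors $W(h')\Omega$, $h'\in K(B)'$.

These vectors span a core for $\phi(V_1h)$. Indeed, they are multiples of exponential vectors, which depend holomorphically on their argument in the graph norm. The space $K(B)'+iK(B)'$ is dense by the Reeh–Schlieder theorem, and all exponential vectors together span a core.

Thus $\Phi=\phi(V_1h)$. Since $\bigcup_BK(B)$ is dense, $VW(h)V^*=W(V_1h)$ for all $h\in\mathfrak h$.

*The operator $V_1$ is a duality rotation.* The projections $\Pi_\pm=\frac12(1\pm|p|^{-1}\operatorname{curl})$ split $\mathfrak h$ into $g$ copies of each of the two irreducible representations of helicity $\pm1$. By Schur's lemma, $V_1=u_+\Pi_++u_-\Pi_-$ with $u_\pm\in U(g)$.

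Let $F\in d\Omega^1_c(B;Q)$ and put $E=(u_+-u_-)\operatorname{curl}F$. Since $V_1F\in K(B)$, both $E$ and $|p|^{-1}E$ have compact support. So $\hat E(p)$ and $\hat E(p)/|p|$ are both restrictions of entire functions. Restricting to lines through the origin shows that $\hat E=0$. As $F$ was arbitrary, $u_+=u_-=u$.

Then $\mathcal B_{\Lambda_2}=\mathcal B_{u\Lambda_1}$, so $\Lambda_2=u\Lambda_1$. ∎

## 7. Disjoint additivity cannot replace (B3)

For a single ring, one can satisfy duality by taking the minimal algebra on one side and the maximal algebra on the other [CHMP, §2]. This choice extends consistently to all regions in the sense of §2.4.

**Proposition C.** *There is an inclusion-preserving, Euclidean covariant net $\mathcal B$ that satisfies (B1), (B2) and disjoint additivity, but has $\mathcal B(T)=\mathcal F(T)$ for every tube.*

*Proof.* We use the dictionary of §6.1. For a connected unbounded region put $\Gamma(U)=H_1(U;Q)$. For a connected bounded region, let $\Gamma(U)$ be the subspace of classes that link no loop in the unbounded component of $U'$. For a general region, take the direct sum over its components.

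This assignment is covariant, compatible with inclusions, and additive on regions with disjoint closures. It vanishes on tubes. It remains to show that $\Gamma(U')=\Gamma(U)^\perp$.

A component of $U$ and a component of $U'$ lie on opposite sides of some component of $\partial U$. The inner one is bounded, and the outer one lies in the unbounded component of its exterior. So $\Gamma(U)$ and $\Gamma(U')$ annihilate each other.

For a connected region $V$, the components of $V'$ correspond to the components $Z$ of $\partial V$. By Alexander duality, $H_1(V;Q)$ is a direct sum with one summand for each $Z$, of dimension $2g\cdot\operatorname{genus}(Z)$. By definition, $\Gamma(V)$ is the sum of those summands for which $V$ lies outside $Z$.

Each component $Z$ of $\partial U$ has exactly one adjacent component of $U$ or $U'$ on its outside. Hence
$$\dim\Gamma(U)+\dim\Gamma(U')=2g\sum_Z\operatorname{genus}(Z)=\dim H_1(U;Q).$$
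So each of the two subspaces is the annihilator of the other. ∎
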